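\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\e}{\epsilon}

\title[Sharp asymptotics for improvements to Dirichlet's theorem]{Sharp asymptotics for improvements to Dirichlet's theorem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first-order asymptotics, as $c\to1^-$, of the Hausdorff codimension of the set of $m\times n$ matrices for which Dirichlet's theorem can be improved by the factor $c$. More generally, for every continuous decreasing $\psi$ with $t\psi(t)$ slightly below $1$, we find the rate at which the measure of the set of matrices that are $\psi$-Dirichlet up to height $T$ decays. The zero-one law of Str\"ombergsson and Yu is the qualitative form of this result. We also obtain the critical Hausdorff gauge in the divergence case of their law, and a Weibull limit law. All results hold for arbitrary weights and involve one explicit constant, which depends only on $m+n$. The proofs rest on an exact description of most nearly perfect lattice packings of cubes.
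\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix positive integers $m,n$ and put $d=m+n$. Fix also weights $\bm\alpha\in\R_{>0}^m$ and $\bm\beta\in\R_{>0}^n$ with $\sum\alpha_i=\sum\beta_j=1$, and write $\|\bm x\|_{\bm\alpha}=\max|x_i|^{1/\alpha_i}$ and $\|\bm y\|_{\bm\beta}=\max|y_j|^{1/\beta_j}$. For a real $m\times n$ matrix $A$ consider the system
\begin{equation}\label{system}
\|A\bm q-\bm p\|_{\bm\alpha}<\psi(t),\qquad \|\bm q\|_{\bm\beta}<t,\qquad (\bm p,\bm q)\in\Z^m\times(\Z^n\setminus\{\bm0\}).
\end{equation}
Dirichlet's theorem, in its weighted form, provides a solution for every $t>1$ when $\psi(t)=1/t$ and the first inequality is made non-strict. For a smaller function $\psi$, let $\DI(\psi;T_0,T)$ be the set of $A\in[0,1]^{mn}$ for which \eqref{system} is solvable for all $t\in[T_0,T]$. Let $\DI(\psi)$ be the set of $A\in[0,1]^{mn}$ for which it is solvable for all large $t$. We abbreviate $\DI(t\mapsto c/t)$ to $\DI(c)$, and put
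\[
F_\psi(t)=1-t\psi(t),\qquad \varkappa=\frac{d^2+d-4}2,\qquad \lambda=\frac{d(d-1)}2 .
\]

Davenport and Schmidt \cite{DS} proved that $\DI(c)$ is null for $c<1$; for general weights see \cite{KWe}. For general $\psi$, a zero-one law was found by Kleinbock and Wadleigh \cite{KWa} when $d=2$. In higher dimensions a partial law is due to Kleinbock, Str\"ombergsson and Yu \cite{KSY}, and it was recently completed as follows.

\begin{thm}[Str\"ombergsson--Yu \cite{SY}]\label{thm:SY}
Let $\psi$ be positive, continuous and decreasing, with $F_\psi>0$ and $F_\psi(t_2)\ll F_\psi(t_1)$ for $t_1\le t_2\le 2t_1$. Then $\DI(\psi)$ has full or zero measure according as $\sum_k k^{-1}F_\psi(k)^\varkappa\log^\lambda(1+1/F_\psi(k))$ converges or diverges.
\end{thm}

This leaves open how large the null sets are, and first of all how large $\DI(c)$ is. The dependence of its dimension on $c$ is the subject of \cite[Question 5.5]{DFSU}; see \cite{YZ} for recent work in the case of vectors. For equal weights, Kleinbock and Mirzadeh \cite{KMi2} proved that $\dim_H\DI(c)<mn$. It was suggested in \cite[Remark 6]{KSY} that their method should bound the codimension from below by a multiple of $(1-c)^\varkappa\log^{\lambda-1}\frac1{1-c}$. For badly approximable matrices with equal weights, the corresponding asymptotic problem was solved by Hensley \cite{He} when $d=2$ and by Simmons \cite{Si} in general. Here we solve it for Dirichlet improvable matrices, with arbitrary weights.

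We first define the constant that appears. Let $\Theta$ be the set of arrays $\theta=(\theta_{ij})_{1\le i\ne j\le d}$ such that, for all distinct $i,j,k$,
\begin{equation}\label{Theta}
\theta_{ij}+\theta_{ji}=1,\qquad \theta_{ij}>0,\qquad \theta_{ij}+\theta_{jk}>\theta_{ik},\qquad \theta_{ij}\ne\theta_{ik}.
\end{equation}
It is an open subset of $\R^\lambda$ in the coordinates $(\theta_{ij})_{i<j}$. Call an array of signs $\sigma_{ij}=-\sigma_{ji}\in\{\pm1\}$ \emph{compatible} with $\theta$ if the following holds for every $\bm k\in\{0,\pm1\}^d$ whose support $S$ has at least two elements:
\begin{equation}\label{compat}
\sigma_{ij}k_ik_j=1\ \text{ for some $i\in S$, where $j\in S\setminus\{i\}$ is the index minimizing $\theta_{ij}$.}
\end{equation}
Set
\begin{equation}\label{phi}
V_d=\int_\Theta\#\{\sigma\text{ compatible with }\theta\}\,d\theta,\qquad
C_d=\frac{V_d}{\varkappa!\,\zeta(2)\cdots\zeta(d)},\qquad
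\phi(r)=C_d\,r^\varkappa\log^\lambda\frac1r .
\end{equation}
The number $V_d$ is positive and rational, and $C_2=12/\pi^2$, $C_3=7/(6\pi^2\zeta(3))$; see Remark \ref{rem:V}. Finally put
\[
\chi=\max_{i,j}(\alpha_i+\beta_j),\qquad \Sigma_\psi(T_0,T)=\int_{T_0}^T\phi(F_\psi(t))\,\frac{dt}t .
\]
Our main results are the next three theorems.

\begin{thm}\label{thm:dim}
For all $m,n$ and all weights,
\[
\dim_H\DI(c)=mn-\Bigl(\frac{C_d}{\chi}+o(1)\Bigr)(1-c)^\varkappa\log^\lambda\frac1{1-c}\qquad\text{as }c\to1^-.
\]
The same formula holds for the packing dimension.
\end{thm}

\begin{thm}\label{thm:rate}
For every $\varepsilon>0$ there are $F_*>0$ and $T_*>1$ with the following property. If $T\ge T_0\ge T_*$, and $\psi$ is continuous and decreasing on $[T_0,T]$ with $0<F_\psi\le F_*$, then
\[
\bigl|\log\Leb\bigl(\DI(\psi;T_0,T)\bigr)+\Sigma_\psi(T_0,T)\bigr|\le\varepsilon\bigl(1+\Sigma_\psi(T_0,T)\bigr).
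\]
\end{thm}

\begin{thm}\label{thm:gauge}
Let $\psi:[t_0,\infty)\to(0,\infty)$ be continuous and decreasing, with $F_\psi>0$, $F_\psi(t)\to0$ and $\Sigma_\psi(t_0,\infty)=\infty$. Unless all $\alpha_i=1/m$ and all $\beta_j=1/n$, assume also that $\Sigma_\psi(t_0,T^2)\ll\Sigma_\psi(t_0,T)$ for large $T$; this is automatic if $t\psi(t)$ is increasing. For $h>0$ put
\[
f_h(\rho)=\rho^{mn}\exp\bigl(h\,\Sigma_\psi(t_0,\rho^{-1/\chi})\bigr).
\]
Then the Hausdorff measure $\mathcal H^{f_h}(\DI(\psi))$ is zero for $h<1$ and infinite for $h>1$.
\end{thm}

Theorem \ref{thm:rate} also describes how close a random matrix comes to Dirichlet's bound. Let $\psi_A(t)$ be the minimum of $\|A\bm q-\bm p\|_{\bm\alpha}$ over integer vectors with $0<\|\bm q\|_{\bm\beta}<t$.

\begin{cor}\label{cor:weibull}
For every $x>0$,
\[
\lim_{T\to\infty}\Leb\Bigl\{A\in[0,1]^{mn}:\ 1-\sup_{1<t\le T}t\psi_A(t)>\frac{x}{(\log T)^{1/\varkappa}(\log\log T)^{\lambda/\varkappa}}\Bigr\}=\exp\bigl(-C_d\varkappa^{-\lambda}x^\varkappa\bigr).
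\]
\end{cor}

Weibull laws for unusually good approximations, the opposite extreme, were proved by Bj\"orklund and Gorodnik \cite{BG2}.

\begin{remark}
Theorem \ref{thm:rate} implies Theorem \ref{thm:SY}. If $F_\psi\to0$, the series converges exactly when $\Sigma_\psi(T_0,\infty)<\infty$, and we let $T\to\infty$ and then $T_0\to\infty$. Otherwise the series diverges, and we apply Theorem \ref{thm:rate} to $\max\{\psi(t),(1-F_*)/t\}$.
\end{remark}

\begin{remark}
For unweighted simultaneous approximation to two numbers, Theorem \ref{thm:dim} reads
\[
2-\dim_H\DI(c)\sim\frac{7}{9\pi^2\zeta(3)}\,(1-c)^4\log^3\frac1{1-c}.
\]
If $F_\psi(t)=x(\log t)^{-1/\varkappa}(\log\log t)^{-\lambda/\varkappa}$, Theorem \ref{thm:gauge} shows that the critical exponent among the gauges $\rho^{mn}\log^u(1/\rho)$ is $u=C_d\varkappa^{-\lambda}x^\varkappa$. Our results are asymptotic: they do not give $\dim_H\DI(c)$ for an individual $c$, and they do not decide the case $h=1$.
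\end{remark}

\begin{remark}\label{rem:V}
The number $V_d$ is a finite sum of volumes of rational polytopes. It is positive, since near $\theta_{ij}=\frac12+\frac{j-i}{4d}$ the two smallest elements of any $S$ select each other in \eqref{compat}, so that every $\sigma$ is compatible. Clearly $V_2=2$. For $d=3$ the set $\Theta$ is, up to a null set, the part of the unit cube where $1<\theta_{12}+\theta_{23}+\theta_{31}<2$. It has volume $2/3$. The selection on $S=\{1,2,3\}$ is cyclic on two tetrahedra of volume $1/12$. There four sign arrays are compatible, and elsewhere all eight are. Hence $V_3=14/3$. We do not know a closed formula for $V_d$.
\end{remark}

\subsection{Nearly critical lattices and their returns}
By Dani's correspondence, the insolubility of \eqref{system} means that a diagonal orbit in the space of lattices comes close to the critical locus, which consists of the lattices that tile space by unit cubes. The order of magnitude of the measure of the relevant neighborhoods was determined in \cite{KSY}. We need an asymptotic formula, Theorem \ref{thm:P}. Although the critical locus has dimension $\lambda$, almost all of the measure turns out to lie very near the single point $\Z^d$. There the off-diagonal entries of a basis have sizes $r^{\theta_{ij}}$ with $\theta\in\Theta$, and the packing condition becomes \eqref{compat}. We reach this description through a Fourier inequality for the dual lattice. The Fourier approach to cube tilings is classical; see \cite{Ko}. For recent work on the stability of such tilings see \cite{Fr}.

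The second issue is that visits to these neighborhoods might come in clusters. In \cite{SY} this is handled by passing to a subset of comparable measure whose translates are disjoint. We cannot afford to lose a constant factor. Instead we observe that an orbit can return only after some root direction has been expanded to unit length, and that a unit segment spends little of its length near $\Z^d$ (Proposition \ref{prop:exit}). The lower bounds come from a Cantor construction in which almost all of the loss is placed in the most expanded coordinate. This accounts for the factor $1/\chi$.

\subsection{Notation and conventions}
Monotonicity is meant in the weak sense, and $\|\cdot\|$ is the supremum norm. Implied constants may depend on $m,n$ and the weights; any other dependence is shown by a subscript. Let $G=\mathrm{SL}_d(\R)$, and let $X$ be the space of unimodular lattices in $\R^d$, with invariant probability measure $\mu$. Write $\pi(g)=g\Z^d$. Distances in $X$ come from a right-invariant Riemannian metric on $G$, and $\|f\|_L$ is the sum of the supremum norm and the Lipschitz constant of $f$. We put $\chi_0=\min_{i,j}(\alpha_i+\beta_j)$.

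\section{Measure asymptotics near the critical locus}

For $a,b\in\R$ let $K(a,b)$ be the compact set of lattices in $X$ with no nonzero point in the box $\{(\bm x,\bm y):\|\bm x\|_{\bm\alpha}<e^a,\ \|\bm y\|_{\bm\beta}<e^b\}$. The half-sides of this box are $\rho_i=e^{\alpha_ia}$ and $\rho_{m+j}=e^{\beta_jb}$. The set $K(a,b)$ decreases in both arguments. By diagonal invariance its measure depends only on $a+b$, and we write
\[
P(r)=\mu(K(a,b))\qquad\text{when }a+b=-r.
\]

\begin{thm}\label{thm:P}
We have $P(r)\sim r\phi(r)/(\varkappa+1)$ as $r\to0^+$.
\end{thm}

The estimate $P(r)\asymp r\phi(r)$ is \cite[Theorem 1.3]{KSY}. For $d=2$ we get $P(2r)\sim24\pi^{-2}r^2\log(1/r)$, in agreement with the exact formula quoted in \cite[Remark 5]{KSY}.

We use two known facts. The first is Haj\'os's theorem \cite{Ha}: the lattices in $K(0,0)$ are those of the form $wuw^{-1}\Z^d$, with $w$ a permutation matrix and $u$ unipotent triangular. The second is that $\mu$ is given locally by
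\begin{equation}\label{haar}
\frac{1}{\zeta(2)\cdots\zeta(d)}\,|D(g)|^{-1}\prod_{(i,j)\ne(d,d)}dg_{ij},
\end{equation}
where $D(g)$ is the upper left minor of order $d-1$; see \cite[Section 2.1]{KSY}. In particular the set
\[
\cB_r(C)=\bigl\{g\in G:\ \|g\|\le2,\ D(g)\ge\tfrac12,\ |g_{ii}-1|\le Cr,\ |g_{ij}g_{ji}|\le Cr\ \ (i\ne j)\bigr\}
\]
has Haar measure
\begin{equation}\label{Bmeas}
\ll_C r^{d-1}\bigl(r\log\tfrac1r\bigr)^\lambda\asymp r\phi(r).
\end{equation}

\subsection{A Fourier inequality}
Put $S(x)=\sin(\pi x)/(\pi x)$, and let $\Lambda^*$ denote the dual of $\Lambda$. Bounds like those in the second part of the next lemma were obtained for $\Lambda$ itself, by a geometric argument, in \cite{KSY}.

\begin{lem}\label{lem:fourier}
If $\Lambda\in K(-r,0)$, then
\begin{equation}\label{fourier}
\prod_{i=1}^d|S(\xi_i)|\le2r\qquad\text{for all }\bm\xi\in\Lambda^*\setminus\{\bm0\}.
\end{equation}
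Moreover there is a constant $C_0$ such that, if $r$ is small, then $\Lambda^*\in\pi(\cB_r(C_0))$.
\end{lem}

\begin{proof}
The box $\prod(-\rho_i/2,\rho_i/2)$ has volume $e^{-r}$ and injects into $\R^d/\Lambda$. The character $e^{2\pi i\bm\xi\cdot\bm x}$ has mean zero on this torus, so its integral over the box has modulus at most $1-e^{-r}$. Enlarging the box to the unit cube changes the integral by at most $1-e^{-r}$. This proves \eqref{fourier}.

The compact sets $K(-r,0)$ decrease to $K(0,0)$. So it suffices to prove the second claim for $\Lambda$ in some neighborhood of each $\Lambda_0\in K(0,0)$. By Haj\'os's theorem and column operations, $\Lambda_0^*=h_0\Z^d$, where $h_0$ is a permutation conjugate of a unipotent triangular matrix with off-diagonal entries in $[0,1)$. Let $\Lambda^*=h\Z^d$ with $h$ near $h_0$. Then $\|h\|\le2$ and $D(h)\ge\frac12$. Also, for distinct $i,j,k$, the numbers $h_{ki}$ and $h_{ki}-h_{kj}$ lie in a fixed compact subset of $(-1,1)$. On that subset $|S(x)|\gg1$ and $|S(1-x)|\gg|x|$.

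Taking $\bm\xi=h\bm e_i$ in \eqref{fourier} gives $|h_{ii}-1|\ll r$. Taking $\bm\xi=h(\bm e_i-\bm e_j)$ then gives $|S(1-h_{ij})S(1-h_{ji})|\ll r$, and so $|h_{ij}h_{ji}|\ll r$.
\end{proof}

\subsection{Regular bases}
Let $\e>0$ be small. Let $\Theta_\e$ be the set of $\theta\in\Theta$ for which the numbers
\begin{equation}\label{margins}
\theta_{ij},\qquad\theta_{ij}+\theta_{jk}-\theta_{ik},\qquad\theta_{ij}-\theta_{ik}
\end{equation}
all have modulus at least $2\e$. Given $r$, and $g\in G$ with nonzero entries, define $\theta(g)$ by $|g_{ij}|=r^{\theta_{ij}}$ and $\theta_{ji}=1-\theta_{ij}$ for $i<j$. Put
\[
\cG_r(\e)=\bigl\{g\in G:\ |g_{ii}-1|\le r/\e,\quad \e r\le|g_{ij}g_{ji}|\le r/\e\ \ (i\ne j),\quad\theta(g)\in\Theta_\e\bigr\}.
\]
From now on $r$ is small in terms of $\e$. For $g\in\cG_r(\e)$ we have $|g_{ij}|\asymp_\e r^{\theta_{ij}}$ whenever $i\ne j$. Hence, for distinct $i,j,k$,
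\begin{equation}\label{reg}
r^{1-\e}\le|g_{ij}|\le r^\e,\qquad|g_{ij}g_{jk}|\le r^\e|g_{ik}|,\qquad|g_{ij}/g_{ik}|\notin[r^\e,r^{-\e}].
\end{equation}
For fixed signs of $g_{ij}$ and $g_{ji}$, the substitution $p_{ij}=|g_{ij}g_{ji}|$ gives
\begin{equation}\label{jac}
dg_{ij}\,dg_{ji}=\log(1/r)\,dp_{ij}\,d\theta_{ij}\qquad(i<j).
\end{equation}

\begin{prop}\label{prop:reg}
\textup{(i)} We have $\mu\bigl(K(-r,0)\setminus\pi(\cG_r(\e))\bigr)\ll\e\,r\phi(r)$.

\textup{(ii)} Let $g\in\cG_r(\e)$ and $|a|,|b|\le r$. Then $g\Z^d\in K(a,b)$ if and only if $g_{ii}\ge\rho_i$ for all $i$, and the array $(\operatorname{sgn}g_{ij})_{i\ne j}$ is antisymmetric and compatible with $\theta(g)$.
\end{prop}

\begin{proof}
(i) Duality preserves $\mu$. Write $\Lambda^*=h\Z^d$ with $h\in\cB_r(C_0)$, and put $\theta=\theta(h)$. Discard those $h$ for which some $|h_{ij}h_{ji}|$ is less than $2\e r$, or one of the numbers \eqref{margins} has modulus less than $3\e$. By \eqref{haar} and \eqref{jac}, they form a set of measure $O(\e r\phi(r))$.

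For the remaining $h$ we have $|h_{ij}|\asymp_\e r^{\theta_{ij}}$. As $\|h\|\le2$, it follows that $3\e\le\theta_{ij}\le1-3\e$. Apply \eqref{fourier} to $\bm\xi=h(\bm e_i+\bm e_j+\bm e_k)$. The entries $h_{ij}$ and $h_{ik}$ have different orders of magnitude, and both are much larger than $r$. Thus $|S(\xi_i)|\gg|h_{ij}|$, and likewise $|S(\xi_j)|\gg|h_{jk}|$ and $|S(\xi_k)|\gg|h_{ki}|$. The other factors are close to $1$. Therefore $|h_{ij}h_{jk}h_{ki}|\ll r$, which gives $\theta_{ij}+\theta_{jk}-\theta_{ik}\ge-o(1)$. By the choice of $h$, this number is then at least $3\e$.

Let $M_{ij}=r^{\theta_{ij}}$ for $i\ne j$, and $M_{ii}=r$. The last inequality shows that $(M^2)_{ij}\ll r^{3\e}M_{ij}$ for $i\ne j$. Also $(M^2)_{ii}\ll r$, and so $M^3\ll r^{3\e}M$ entrywise. By the Neumann series, entrywise,
\[
h^{-1}=I-(h-I)+(h-I)^2+O_\e(r^{3\e}M).
\]
Hence the basis $g=(h^{-1})^t$ of $\Lambda$ satisfies $g_{ij}=-(1+o(1))h_{ji}$ for $i\ne j$, and $g_{ii}=1+O(r)$. Since $\Theta$ is invariant under transposition, $g\in\cG_r(\e)$.

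(ii) As $g$ is close to $I$, a vector $g\bm k$ with $\|\bm k\|\ge2$ lies outside the box. The vector $g\bm e_i$ lies outside it exactly when $g_{ii}\ge\rho_i$. Now let $\bm k\in\{0,\pm1\}^d$ have a support with at least two elements. The coordinates of $g\bm k$ outside the support are $o(1)$. For $i$ in the support and $j$ as in \eqref{compat}, we get from \eqref{reg} that
\[
|(g\bm k)_i|-\rho_i=(1+o(1))\,g_{ij}k_ik_j .
\]
So $g\bm k$ lies outside the box exactly when \eqref{compat} holds. For supports of size two, these conditions amount to antisymmetry.
\end{proof}

\subsection{Proof of Theorem \ref{thm:P}}
Take $(a,b)=(-r,0)$, and put $z_i=g_{ii}-\rho_i$ for $g\in\cG_r(\e)$. Suppose that the signs are antisymmetric, and expand $\det g=1$ in the entries of $g-I$. By \eqref{reg}, a cycle of length at least three contributes $o(r)$, and so does any product of two or more cycles. Since $\sum(\rho_i-1)=-r+O(r^2)$, we obtain
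\[
\sum_{i=1}^dz_i+\sum_{i<j}p_{ij}=r+o(r).
\]
Now fix $\theta\in\Theta_\e$ and a compatible sign array. By Proposition \ref{prop:reg}(ii), membership in $K(-r,0)$ means that all $z_i\ge0$. So the $d-1+\lambda=\varkappa+1$ variables $z_1,\dots,z_{d-1}$ and $p_{ij}$ range over the region where $z_i\ge0$, $p_{ij}\ge\e r$, and their sum is at most $r+o(r)$. This region has volume $(1+O(\e))r^{\varkappa+1}/(\varkappa+1)!$.

On $\cG_r(\e)$ the map $\pi$ is injective and $D(g)=1+o(1)$. Also $\Theta\setminus\Theta_\e$ has volume $O(\e)$. Thus \eqref{haar}, \eqref{jac} and Proposition \ref{prop:reg}(i) give
\[
P(r)=(1+O(\e))\frac{V_d}{\zeta(2)\cdots\zeta(d)}\cdot\frac{r^{\varkappa+1}}{(\varkappa+1)!}\log^\lambda\frac1r
\]
for all sufficiently small $r$. Since $\e$ is arbitrary, the theorem follows. \qed

\section{Some preparations for the proofs}

\subsection{Equidistribution and non-divergence on boxes}
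Put
\[
g_s=\operatorname{diag}(e^{\alpha_1s},\dots,e^{\alpha_ms},e^{-\beta_1s},\dots,e^{-\beta_ns}),\qquad u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad\Lambda_A=u_A\Z^d .
\]
Let $\omega(\Lambda)\ge1$ be the reciprocal of the least norm of a nonzero vector of $\Lambda$.

For $s\ge0$, let $\cQ_s$ be the tiling of $[0,1]^{mn}$ by congruent closed dyadic boxes whose $(i,j)$ side has length in $[e^{-(\alpha_i+\beta_j)s},2e^{-(\alpha_i+\beta_j)s})$. These tilings are nested. For $Q\in\cQ_s$ with lowest corner $A_Q$, put $x_Q=g_s\Lambda_{A_Q}$. As $A$ ranges over $Q$, we have $g_s\Lambda_A=u_{A'}x_Q$, where $A'$ ranges over a box with a corner at $0$ and sides in $[1,2)$. In particular $\omega(g_s\Lambda_A)\asymp\omega(x_Q)$. We write $\PP_Q$ and $\EE_Q$ for normalized Lebesgue measure and averages on $Q$.

Fix a pair $(i,j)$ with $\alpha_i+\beta_j=\chi$, and call that entry of $A$ the \emph{fast coordinate}. A \emph{fiber} of $Q$ is a maximal segment in $Q$ along which only the fast coordinate varies.

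\begin{prop}\label{prop:input}
There are $\delta,C>0$ such that for all $Q\in\cQ_s$, $v\ge0$ and bounded Lipschitz $f$ on $X$,
\begin{gather}
\bigl|\EE_Qf(g_{s+v}\Lambda_A)-\mu(f)\bigr|\le\EE_{\mathfrak l}\bigl|\EE_{A\in\mathfrak l}f(g_{s+v}\Lambda_A)-\mu(f)\bigr|\ll\omega(x_Q)^Ce^{-\delta v}\|f\|_L,\label{E}\\
\EE_Q\,\omega(g_{s+v}\Lambda_A)^\delta\ll1+\bigl(e^{-\delta v}\omega(x_Q)\bigr)^\delta.\label{D}
\end{gather}
Here $\EE_{\mathfrak l}$ is the average over the fibers of $Q$.
\end{prop}

\begin{proof}
We use the equidistribution theorem of Kleinbock and Margulis \cite{KM}, in the form given in \cite[Definition 2.2 and Section 7]{KMi1}. It states that for some $l$ and $\delta'>0$, and all smooth $f$ and $w$ with $w$ supported in the unit ball,
\[
\Bigl|\int w(A)f(g_vu_Ax)\,dA-\mu(f)\int w\Bigr|\ll e^{-\delta'v}\|w\|_{C^l}\|f\|_{C^l},
\]
provided that $v$ exceeds a fixed affine function of $\log(1/\iota(x))$. Here $\iota(x)\gg\omega(x)^{-d}$ is the injectivity radius. Mollify $f$, and the indicator function of the box of $A'$, at scale $e^{-cv}$ with $c$ small. This bounds the left side of \eqref{E} as claimed. The factor $\omega(x_Q)^C$ makes the bound trivial when $v$ is too small for the theorem to apply.

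For the middle term, let $n_t$ be the root subgroup of the fast coordinate, and put
\[
\Phi(x)=\Bigl|\frac1T\int_0^Tf(n_tx)\,dt-\mu(f)\Bigr|.
\]
Correlations of smooth functions under $g\in G$ decay like a power of $\|g\|$ (see \cite[Theorem 2.1]{BG1}). By mollification the same holds for Lipschitz functions. Hence $\mu(\Phi)\ll T^{-c}\|f\|_L$ for some $c>0$, while $\|\Phi\|_L\ll T^2\|f\|_L$. At time $s+v$ a fiber is an $n_t$-orbit of length at least $e^{\chi v}$. So the middle term is at most $\EE_Q\Phi(g_{s+v}\Lambda_A)+O(Te^{-\chi v}\|f\|_L)$. Now apply the bound already proved to $\Phi$, with $T$ a small power of $e^v$.

For \eqref{D} we use two facts. First, $\sup_{\|A\|\le2}\|g_vu_Aw\|\gg e^{cv}\|w\|$ for all $w\in\bigwedge^j\R^d$ with $0<j<d$ \cite[Section 3]{KM}. Second, let $0<\rho\le1$, and suppose that for every $j$ and every rank $j$ subgroup $\Lambda'$ of $x$ the covolume of $g_vu_A\Lambda'$ is at least $\rho^j$ somewhere in $\|A\|\le2$. Then the part of this cube where $\omega(g_vu_Ax)>R/\rho$ has measure $O(R^{-c})$ \cite[Theorem 2.2]{Kl}. A rank $j$ subgroup of $x$ has covolume $\gg\omega(x)^{-j}$, by Minkowski's theorem. So we may take $\rho\asymp\min\{1,e^{cv/d}/\omega(x)\}$, and \eqref{D} follows by integrating the tail bound.
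\end{proof}

\subsection{Reduction to dynamics}\label{sec:red}
Write $\psi(e^s)=e^{-s-r(s)}$. Then $F_\psi(e^s)=1-e^{-r(s)}$, and
\begin{equation}\label{mono}
s+r(s)\ \text{ is increasing.}
\end{equation}
Say that $A$ \emph{fails at time} $s>0$ if \eqref{system} has no solution for $t=e^s$. Since $\psi(e^s)<1$, this means that $\Lambda_A\in K(-s-r(s),s)$. As $g_sK(a,b)=K(a+s,b-s)$, an equivalent condition is $g_s\Lambda_A\in K(-r(s),0)$. We shall often use that for some $c>0$, all $|a|,|b|\le3$ and $0<\varepsilon<1$,
\begin{equation}\label{nbhd}
\text{the $c\varepsilon$-neighborhood of $K(a,b)$ lies in }K(a-\varepsilon,b-\varepsilon).
\end{equation}

From now on $\gamma>0$ is a small parameter. Let $r$ be a positive continuous function on $[s',s'']$ which satisfies \eqref{mono} and is small in terms of $\gamma$. Define a decreasing sequence of \emph{sample times} by
\[
\tau_0=s'',\qquad r_j=r(\tau_j),\qquad\tau_{j+1}=\tau_j-\gamma r_j .
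\]
Only the finitely many $j$ with $\tau_j\ge s'$ are used as indices. Give $\tau_j$ the weight $w_j=\gamma r_j\phi(r_j)$.

By \eqref{mono} we have $r\le(1+\gamma)r_j$ on $[\tau_{j+1},\tau_j]\cap[s',s'']$. In particular
\begin{equation}\label{spacing}
\tau_{j-1}-\tau_j\ge(\gamma-\gamma^2)r_j\qquad(j\ge1).
\end{equation}
Also $r\ge(1-\gamma)r_j$ on $[\tau_j,\tau_j+(\gamma-\gamma^2)r_j]$ for $j\ge1$. These bounds give
\begin{equation}\label{riemann}
(1-O(\gamma))\sum_{j\ge1}w_j\le\int_{s'}^{s''}\phi(r(s))\,ds\le(1+O(\gamma))\sum_{j\ge0}w_j .
\end{equation}

\begin{lem}\label{lem:union}
With these assumptions,
\[
\mu\Bigl(\bigcup_{s'\le s\le s''}K(-s-r(s),s)\Bigr)\le(1+O(\gamma))\int_{s'}^{s''}\phi(r(s))\,ds+\gamma\phi(r(s'')).
\]
\end{lem}

\begin{proof}
By \eqref{mono}, the union is covered by the sets $E_j=K(-\tau_j-r_j,\tau_{j+1})$. For $j\ge1$, both $E_j$ and $E_{j-1}$ contain $K(-\tau_j-r_j,\tau_j)$. Hence Theorem \ref{thm:P} gives
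\[
\mu(E_j\setminus E_{j-1})\le P((1+\gamma)r_j)-P(r_j)=(1+O(\gamma))w_j .
\]
Also $\mu(E_0)\ll r_0\phi(r_0)$. Now use \eqref{riemann}.
\end{proof}

\subsection{Exit sets and short-range returns}
Put $\e=\gamma^2$ and $W(r)=\log^2(1/r)$. Let $Y_r$ be the set of lattices $g\Z^d\in K(-r+\e r,\e r)$ such that $g\in\cG_r(\e)$ and
\begin{equation}\label{exit}
g_{m+j,m+j}<\exp\bigl(\beta_j(\gamma-\gamma^2)r\bigr)\qquad\text{for some }1\le j\le n.
\end{equation}
These lattices are about to leave $K(-r,0)$ under the flow. For a box $Q$ put $E(\tau,r)=\{A\in Q:g_\tau\Lambda_A\in Y_r\}$.

\begin{prop}\label{prop:exit}
Let $Q\in\cQ_s$ with $\omega(x_Q)\le R$. Let $r,r',\rho$ be sufficiently small in terms of $\gamma$ and $R$, and let $\tau\ge s+W(r)$.

\textup{(i)} We have $\PP_Q(E(\tau,r))\ge(1-O(\gamma))\gamma r\phi(r)$.

\textup{(ii)} If $\tau'-\tau\ge\max\{W(r),W(r')\}$, then $\PP_Q(E(\tau,r)\cap E(\tau',r'))\ll r\phi(r)\,r'\phi(r')$.

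\textup{(iii)} Let $N\ge0$. Let $E'$ be the union of the sets $E(\tau+v,r'')$ over all $r''\le\rho$ and all $v\in[N,N+1]$ with $v\ge(\gamma-\gamma^2)r$. Then $\PP_Q(E(\tau,r)\cap E')\ll_\gamma\rho^\e r\phi(r)$.
\end{prop}

\begin{proof}
Since $\tau-s\ge W(r)$, the error in \eqref{E} at time $\tau$ is $o(r\phi(r))$ whenever $\|f\|_L\ll r^{-2}$.

(i) Let
\[
Y'=\bigl(\pi(\cG_r(2\e))\cap K(-r+2\e r,2\e r)\bigr)\setminus K(-r+2\e r,\gamma r-2\e r).
\]
By Theorem \ref{thm:P} and Proposition \ref{prop:reg}(i),
\[
\mu(Y')\ge P(r-4\e r)-P(r-\gamma r)-O(\e r\phi(r))=(1+O(\gamma))\gamma r\phi(r).
\]
By Proposition \ref{prop:reg}(ii), the basis $g\in\cG_r(2\e)$ of a lattice in $Y'$ has $g_{m+j,m+j}<\exp(\beta_j(\gamma-2\e)r)$ for some $j$. So the $r^2$-neighborhood of $Y'$ lies in $Y_r$. Apply \eqref{E} to a function $f$ with $1_{Y'}\le f\le1_{Y_r}$ and $\|f\|_L\ll r^{-2}$.

(ii) By \eqref{nbhd}, the indicator function of $K(-r,0)$ has a majorant $f$ with $\mu(f)\ll r\phi(r)$ and $\|f\|_L\ll1/r$. Let $\tau''=\tau+2\chi_0^{-1}\log(1/r)$. On a box $Q'\in\cQ_{\tau''}$ meeting $E(\tau,r)$, the lattice $g_\tau\Lambda_A$ varies by $O(r^2)$, and so it stays in $K(-r,0)$. Such boxes therefore fill a proportion $O(r\phi(r))$ of $Q$, and they satisfy $\omega(x_{Q'})\ll r^{-2/\chi_0}$. Apply \eqref{E} on each of them to the majorant for $K(-r',0)$. The error is $O(r^{-O(1)}e^{-\delta(\tau'-\tau)}/r')=O(r'\phi(r'))$, and (ii) follows.

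(iii) Let $A\in E(\tau,r)\cap E(\tau+v,r'')$. Write $g_\tau\Lambda_A=g\Z^d$ as in the definition of $Y_r$, with $j$ as in \eqref{exit}, and put $k=m+j$. The vector $g_vg\bm e_k=(\bm x,\bm y)$ has $\|\bm y\|_{\bm\beta}<1$. It belongs to a lattice in $K(-r'',0)$, so $\|\bm x\|_{\bm\alpha}\ge e^{-r''}$. Hence
\begin{equation}\label{grown}
e^{\alpha_i(N+1)}|g_{ik}|\ge\tfrac12\qquad\text{for some }i\le m.
\end{equation}
It suffices to bound the measure of the set $E''$ of such $A$ for one pair $(i,j)$.

Cut the lines in $Q$ parallel to the $(i,j)$ axis into segments, using the boxes of $\cQ_{\tau+N}$. Let $n_t=I+t\bm e_i\bm e_k^t$. Along a segment through $A\in E''$, the lattice at time $\tau$ is $n_tg\Z^d$, where $|t|\le2e^{-(\alpha_i+\beta_j)N}\ll|g_{ik}|$ by \eqref{grown}. Multiplication by $n_t$ adds $t$ times row $k$ to row $i$. By \eqref{reg}, it changes $g_{il}$ by $O(|g_{il}|)$ for $l\ne i$, and it changes $g_{ii}$ by $O_\gamma(r)$. So at time $\tau$ the whole segment lies in $\pi(\cB_r(C_\gamma))$ for some constant $C_\gamma$, and so does its $r$-neighborhood. By \eqref{Bmeas} and \eqref{E}, the segments meeting $E''$ fill a proportion $O_\gamma(r\phi(r))$ of $Q$.

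At time $\tau+N$ each segment is an $n_t$-orbit of length between $1$ and $2$. The points of $E''$ are then within $O(\rho^\e)$ of the arc $\{g_{-w}\Z^d:0\le w\le1\}$. For some $t_1>0$, the map $(t,w)\mapsto n_tg_{-w}\Z^d$ is an embedding of $[-t_1,t_1]\times[0,1]$. So if two points of $E''$ on the orbit have parameters differing by at most $t_1$, their parameters differ by $O(\rho^\e)$. Thus $E''$ occupies a proportion $O(\rho^\e)$ of each segment.
\end{proof}

\section{Proofs of the main theorems}

Let $\eta=\gamma^3$. We choose constants in the order $\gamma,R,B,r_*,s_*$, each depending on the previous ones, with $R,B,s_*$ large and $r_*$ small. Let $s_0\ge s_*$, and let $r:[s_0,\infty)\to(0,r_*]$ be continuous and satisfy \eqref{mono}. Put
\[
\Sigma(s)=\int_{s_0}^s\phi(r(v))\,dv,
\]
and assume that $\Sigma(\infty)=\infty$. Define $s_k$ by $\Sigma(s_k)=k\eta$. The gaps $s_{k+1}-s_k\ge\eta/\phi(r_*)$ are as large as we please. The \emph{children} of $Q\in\cQ_{s_k}$ are the boxes of $\cQ_{s_{k+1}}$ contained in it.

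Put $y(Q)=(\omega(x_Q)/R)^\delta$. By \eqref{D} we can choose the constants so that
\begin{equation}\label{drift}
\text{the average of $y$ over the children of $Q$ is at most }\gamma^8(1+y(Q)),
\end{equation}
and so that the average of $y$ over $\cQ_{s_0}$ is at most $2\gamma^8$.

\subsection{The upper bound}

\begin{lem}\label{lem:block}
Let $Q\in\cQ_{s_k}$ with $y(Q)\le1$. The children of $Q$ all of whose points fail at some time in $[s_k,s_{k+1}]$ fill a proportion at least $(1-O(\gamma))\eta$ of $Q$.
\end{lem}

\begin{proof}
Take the sample times of $[s_k,s_{k+1}]$. Their total weight is $(1+O(\gamma))\eta$, by \eqref{riemann}. Those in a given unit interval satisfy $\sum\gamma r_j\le2$. We shall use the elementary bound
\begin{equation}\label{sum}
\sum_{N\ge0}\min\{\rho,e^{-\sqrt N/3}\}^{\kappa}\ll_\kappa\rho^\kappa\log^2(1/\rho)\qquad(\kappa>0,\ 0<\rho<\tfrac12).
\end{equation}
Since $\phi(r)\ll r^{\varkappa-1/4}$, it shows that for any time $s$, the sample times with $r_j\le\rho$ and $|\tau_j-s|<W(r_j)$ have total weight $O(\rho^{\varkappa-1/4}\log^2(1/\rho))$.

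We discard two kinds of sample times. The second step is modelled on the admissible indices of \cite{SY}. First discard $\tau_j$ if it lies within $W(r_j)$ of $s_k$ or $s_{k+1}$. The weight lost tends to zero with $r_*$. Next discard $\tau_j$ if some sample time $\tau_i\in(\tau_j,\tau_j+W(r_j))$ has $r_i>r_j^{1/3}$. The weight lost on account of a given $\tau_i$ is $O(r_i^{3\varkappa-3/4}\log^2(1/r_i))$. This is at most $\gamma w_i$, because $3\varkappa-\frac34>\varkappa+1$. So the retained times have total weight $(1+O(\gamma))\eta$.

For retained $j$ put $E_j=E(\tau_j,r_j)$. As $s_{k+1}-\tau_j\ge W(r_j)$, it follows from \eqref{nbhd} that all points of a child meeting $E_j$ fail at time $\tau_j$. It remains to bound from below
\[
\PP_Q\Bigl(\bigcup_jE_j\Bigr)=\sum_j\PP_Q(E_j)-\sum_j\PP_Q\Bigl(E_j\cap\bigcup_{\tau_i>\tau_j}E_i\Bigr).
\]
The first sum is at least $(1-O(\gamma))\eta$, by Proposition \ref{prop:exit}(i). By part (ii), the pairs with $\tau_i-\tau_j\ge\max\{W(r_i),W(r_j)\}$ contribute $O(\gamma^{-2}\eta^2)=O(\gamma\eta)$ to the second sum.

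For any other pair put $v=\tau_i-\tau_j$. If $v<W(r_i)$, then $r_i<e^{-\sqrt v}$. If $v<W(r_j)$, then $r_i\le r_j^{1/3}<e^{-\sqrt v/3}$, since $j$ was retained. In view of \eqref{spacing}, we may apply part (iii) for each integer $N\ge0$, with $\rho=\min\{r_*,e^{-\sqrt N/3}\}$. By \eqref{sum}, these pairs contribute $O_\gamma(r_*^\e\log^2(1/r_*))\sum_jw_j$, which is at most $\gamma\eta$.
\end{proof}

To iterate the lemma we control excursions into the cusp with a height function, as in \cite{KKLM}.

\begin{prop}\label{prop:upper}
The boxes of $\cQ_{s_k}$ which contain a matrix that fails at no time in $[s_0,s_k]$ have total measure at most $(1+\gamma)\exp(-(1-O(\gamma))k\eta)$.
\end{prop}

\begin{proof}
Call these boxes \emph{alive}, and let $U_k$ be the sum of $\Leb(Q)(1+y(Q))$ over them. Then $U_0\le1+\gamma$, and the parent of an alive box is alive. If $y(Q)\le1$, then by Lemma \ref{lem:block} and \eqref{drift} the children of $Q$ contribute at most $(1-\eta+O(\gamma\eta))\Leb(Q)$ to $U_{k+1}$. If $y(Q)>1$, they contribute at most
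\[
\bigl(1+\gamma^8(1+y(Q))\bigr)\Leb(Q)\le\tfrac34(1+y(Q))\Leb(Q).
\]
Thus $U_{k+1}\le(1-\eta+O(\gamma\eta))U_k$.
\end{proof}

\subsection{The lower bound}
Let $B$ be a large integer. The set $\bigcup_{|v|\le B}g_vK(0,0)$ is compact, and it is null by Haj\'os's theorem. Fix an open neighborhood $H$ of it whose indicator function has a bounded Lipschitz majorant of integral at most $\gamma^{16}/2$. Put $\cZ_k=\{A:g_{s_k}\Lambda_A\in H\}$. If $r_*$ is small, then $\cZ_k$ contains every box of $\cQ_{s_{k+1}}$ in which some matrix fails at a time within $B$ of $s_k$.

Call $Q\in\cQ_{s_k}$ \emph{good} if $y(Q)\le1$ and $\PP_Q(\cZ_k)\le\gamma^8$. A \emph{column} of $Q$ is a maximal set of children which differ only in the fast coordinate. A child is \emph{safe} if it is good and none of its points fails at a time in $[\max\{s_0,s_k-B\},s_{k+1}-B]$.

\begin{lem}\label{lem:columns}
Let $Q\in\cQ_{s_k}$ be good. In all but a proportion $O(\gamma\eta)$ of its columns, the proportion of safe children is at least $1-\eta-O(\gamma\eta)$. Moreover the good boxes of $\cQ_{s_0}$ have total measure $1-O(\gamma^8)$.
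\end{lem}

\begin{proof}
By \eqref{E} we have $\PP_Q(\cZ_{k+1})\le\gamma^{16}$. With \eqref{drift} and Markov's inequality, this shows that only a proportion $O(\gamma^8)$ of the children are not good. The same argument on the unit cube proves the last assertion. At most a proportion $\gamma^8$ of the children lie inside $\cZ_k$. So outside a proportion $O(\gamma^4)$ of the columns, children of these two kinds make up at most a proportion $\gamma^4=\gamma\eta$ of the column.

It remains to treat failures at times in $[s_k+B,s_{k+1}-B]$. For an integer $i$, let $v_i$ be a point where $r$ attains its minimum on $[s_k+i,s_k+i+1]$. The times in question are covered by the intervals $[v_{i-1},v_i]$ for which
\[
N_i:=\min\{i,\ s_{k+1}-s_k-i\}\ge B-1.
\]
Put $\varepsilon_i=e^{-cN_i}$ with $c=\frac12\min\{\delta,\chi_0\}$, and
\[
H_i(\varepsilon)=g_{v_i}\bigcup_{v_{i-1}\le v\le v_i}K(-v-r(v)-\varepsilon,\ v-\varepsilon).
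\]
On a child, the lattice $g_{v_i}\Lambda_A$ varies by $O(\varepsilon_i^2)$. If some point of the child fails during $[v_{i-1},v_i]$, then \eqref{nbhd} shows that $g_{v_i}\Lambda_A\in H_i(\varepsilon_i)$ on the whole child. Choose $f_i$ between the indicator functions of $H_i(\varepsilon_i)$ and $H_i(2\varepsilon_i)$, with $\|f_i\|_L\ll1/\varepsilon_i$.

We apply Lemma \ref{lem:union} to the function $r+4\varepsilon_i$. Note that $\phi(r+4\varepsilon)\le(1+O(\gamma))\phi(r)+O_\gamma(\varepsilon^{1/2})$, and that $\sum_i\phi(r(v_i))\le\eta$ by the choice of $v_i$. We get
\[
\sum_i\mu(f_i)\le(1+O(\gamma))\eta+O_\gamma(e^{-cB/2})\le(1+O(\gamma))\eta .
\]
By \eqref{E}, the average of $\sum_if_i(g_{v_i}\Lambda_A)$ over a column differs from $\sum_i\mu(f_i)$ by a quantity whose mean modulus is $O(R^Ce^{-\delta B/2})$. For large $B$ this is at most $\gamma^8$. By Markov's inequality, the column average is at most $\eta+O(\gamma\eta)$ outside a proportion $\gamma^4$ of the columns. This average bounds the proportion of children in the column that contain a failure at the times in question.
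\end{proof}

Call the columns with many safe children, as in Lemma \ref{lem:columns}, \emph{full}. Define a random nested sequence $Q_k\in\cQ_{s_k}$ as follows. Choose $Q_0$ uniformly among the good boxes. Given $Q_k$, choose a full column uniformly, and then choose a safe child $Q_{k+1}$ in it uniformly. Let $\nu$ be the law of the point $\bigcap_kQ_k$. This point fails at no time $s\ge s_0$.

\begin{prop}\label{prop:lower}
\textup{(i)} The matrices that fail at no time in $[s_0,s_k]$ have measure at least $(1-\gamma)\exp(-(1+O(\gamma))(k+1)\eta)$.

\textup{(ii)} If $\mathcal C$ is a dyadic cube of side $e^{-\chi s}$ with $s\ge s_0$, then
\[
\nu(\mathcal C)\ll\Leb(\mathcal C)\exp\bigl(\Sigma(s)+O(\gamma)\Sigma(\chi s/\chi_0)\bigr).
\]
\end{prop}

\begin{proof}
The union of the possible boxes $Q_{k+1}$ proves (i).

For (ii), let $k$ and $k'$ be minimal with $s_k\ge s$ and $s_{k'}\ge\chi s/\chi_0$. Put $M_j=\PP_{Q_j}(\mathcal C)$, so that $\EE M_0\ll\Leb(\mathcal C)$. Each child is chosen with probability at most $e^{\eta+O(\gamma\eta)}$ times its relative volume. Therefore $\EE M_{j+1}\le e^{\eta+O(\gamma\eta)}\EE M_j$.

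For $j\ge k$, the fast side of $Q_j$ is either contained in that of $\mathcal C$ or does not overlap it. Hence $M_{j+1}$ depends only on the chosen column. Each column is chosen with probability at most $e^{O(\gamma\eta)}$ times its relative volume, so in this range $\EE M_{j+1}\le e^{O(\gamma\eta)}\EE M_j$.

Finally, no side of $Q_{k'}$ is longer than $e^{-\chi s}$. So $\EE M_{k'}$ is the probability that $Q_{k'}\subset\mathcal C$. If the limit point lies in $\mathcal C$, then $Q_{k'}$ lies in one of at most $3^{mn}$ dyadic cubes of the same size meeting $\mathcal C$. Thus $\nu(\mathcal C)\ll\Leb(\mathcal C)\exp(k\eta+O(\gamma)k'\eta)$, as required.
\end{proof}

\subsection{Conclusion}
Since $\phi(1-e^{-r})\sim\phi(r)$, we have $\Sigma_\psi(e^{s_0},e^s)=(1+O(\gamma))\Sigma(s)$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take $s_0=\log T_0$, and extend $r$ by a constant beyond $\log T$. Choose $k$ with $s_k\le\log T<s_{k+1}$. Proposition \ref{prop:upper} for $k$ and Proposition \ref{prop:lower}(i) for $k+1$ give
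\[
-\log\Leb(\DI(\psi;T_0,T))=(1+O(\gamma))\Sigma(\log T)+O(\gamma).
\]
Now take $\gamma$ small in terms of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dim} and \ref{thm:gauge}]
In both theorems $r(s)\le r_*$ for large $s$, provided in the first case that $c$ is close to $1$. Let $\mathcal S(s_0)$ be the set of matrices that fail at no time $s\ge s_0$. Then $\DI(\psi)$ is the increasing union of these sets over large integers $s_0$. No side of a box in $\cQ_s$ is shorter than $e^{-\chi s}$. So for every $s\ge s_0$, Proposition \ref{prop:upper} shows that $\mathcal S(s_0)$ can be covered by
\begin{equation}\label{cover}
O\bigl(\rho^{-mn}\exp(-(1-O(\gamma))\Sigma(s))\bigr)
\end{equation}
cubes of side $\rho=e^{-\chi s}$.

For $\psi(t)=c/t$ the function $r=\log(1/c)$ is constant, and $\Sigma(s)=\phi(r)(s-s_0)$. By \eqref{cover}, each $\mathcal S(s_0)$ has upper box dimension at most $mn-(1-O(\gamma))\phi(r)/\chi$. This bounds the packing dimension of $\DI(c)$ from above. Proposition \ref{prop:lower}(ii) and the mass distribution principle give $\dim_H\DI(c)\ge mn-(1+O(\gamma))\phi(r)/\chi$. Since $\gamma$ is arbitrary, Theorem \ref{thm:dim} follows.

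In Theorem \ref{thm:gauge}, the function $f_h$ is increasing near $0$ and satisfies $f_h(2\rho)\asymp f_h(\rho)$, because $F_\psi\to0$. If $h<1$, take $\gamma$ small in terms of $1-h$. Then \eqref{cover} shows that $\mathcal H^{f_h}(\mathcal S(s_0))=0$ for all large $s_0$. Now let $h>1$. Our hypothesis gives $\Sigma(\chi s/\chi_0)\ll_\psi\Sigma(s)$ for large $s$, with a constant independent of $s_0$. So for small $\gamma$, Proposition \ref{prop:lower}(ii) shows that a set of diameter $\rho$ has $\nu$-measure $o(f_h(\rho))$ as $\rho\to0$. Hence $\mathcal H^{f_h}(\DI(\psi))=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weibull}]
Let $F_T$ be the threshold in the statement, so that $\phi(F_T)\log T\to C_d\varkappa^{-\lambda}x^\varkappa$. The function $\psi_A$ is a decreasing, left-continuous step function. Hence the event in question says that \eqref{system}, with $\psi(t)=(1-F_T)/t$, is solvable for all $t\in(1,T]$.

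Fix $\varepsilon$ and $T_0\ge T_*$. The supremum of $t\psi_A(t)$ over $(1,T_0]$ is attained in a finite set of values of $t$ which does not depend on $A$. For each such $t$ we have $t\psi_A(t)\le1$, with equality only on a null set. So the measure of the matrices for which solvability breaks down in $(1,T_0]$ tends to zero as $T\to\infty$. Apply Theorem \ref{thm:rate} on $[T_0,T]$, let $T\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{KKLM17}

\bibitem[BG19]{BG1} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. 374 (2019); arXiv:1804.06084.

\bibitem[BG22]{BG2} M. Bj\"orklund and A. Gorodnik, \emph{Poisson approximation and Weibull asymptotics in the geometry of numbers}, arXiv:2201.05116.

\bibitem[DFSU24]{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. 437 (2024), 109435.

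\bibitem[DS70]{DS} H. Davenport and W. M. Schmidt, \emph{Dirichlet's theorem on diophantine approximation II}, Acta Arith. 16 (1969/70), 413--424.

\bibitem[Fri26]{Fr} D. Frijio, \emph{Quantitative Haj\'os theory and sharp stability of lattice cube tilings}, arXiv:2611.38251.

\bibitem[Haj41]{Ha} G. Haj\'os, \emph{\"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter}, Math. Z. 47 (1941), 427--467.

\bibitem[Hen92]{He} D. Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory 40 (1992), 336--358.

\bibitem[KKLM17]{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G. A. Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. 133 (2017), 253--277.

\bibitem[Kle08]{Kl} D. Kleinbock, \emph{An extension of quantitative nondivergence and applications to Diophantine exponents}, Trans. Amer. Math. Soc. 360 (2008), 6497--6523.

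\bibitem[KM12]{KM} D. Kleinbock and G. A. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in: Number Theory, Analysis and Geometry, Springer, 2012, 385--396.

\bibitem[KMi20]{KMi1} D. Kleinbock and S. Mirzadeh, \emph{Dimension estimates for the set of points with non-dense orbit in homogeneous spaces}, Math. Z. 295 (2020); arXiv:1710.04898.

\bibitem[KMi23]{KMi2} D. Kleinbock and S. Mirzadeh, \emph{On the dimension drop conjecture for diagonal flows on the space of lattices}, Adv. Math. 425 (2023); arXiv:2010.14065.

\bibitem[KSY22]{KSY} D. Kleinbock, A. Str\"ombergsson and S. Yu, \emph{A measure estimate in geometry of numbers and improvements to Dirichlet's theorem}, Proc. Lond. Math. Soc. 125 (2022); arXiv:2108.04638.

\bibitem[KWa18]{KWa} D. Kleinbock and N. Wadleigh, \emph{A zero-one law for improvements to Dirichlet's theorem}, Proc. Amer. Math. Soc. 146 (2018), 1833--1844.

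\bibitem[KWe08]{KWe} D. Kleinbock and B. Weiss, \emph{Dirichlet's theorem on diophantine approximation and homogeneous flows}, J. Mod. Dyn. 2 (2008), 43--62.

\bibitem[Kol03]{Ko} M. N. Kolountzakis, \emph{The study of translational tiling with Fourier analysis}, arXiv:math/0304005.

\bibitem[Sim18]{Si} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem in Diophantine approximation}, Math. Proc. Cambridge Philos. Soc. 164 (2018); arXiv:1509.03885.

\bibitem[SY26]{SY} A. Str\"ombergsson and S. Yu, \emph{A zero-one law for improvements to Dirichlet's theorem in arbitrary dimension}, arXiv:2602.16258.

\bibitem[YZ26]{YZ} B. Yang and T. Zhu, \emph{Exponent of convergence for Hausdorff dimension of Dirichlet-improvable vectors}, arXiv:2609.35009.

\end{thebibliography}

\end{document}
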